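\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={5.5in, 8.5in}]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\GL}{GL}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}

\title[Fixed points on free $2$-step nilmanifolds]{Fixed points of diffeomorphisms on free $2$-step nilmanifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a nilmanifold whose fundamental group is free $2$-step nilpotent of rank $r\geq 4$. Dekimpe, Tertooy and Vargas proved that every integer $n\geq 0$ is the number of fixed points of a diffeomorphism that has the fewest fixed points in its homotopy class. We give a short proof of their theorem. A single family of polynomials covers all ranks, and the property required of it follows from a divisibility argument of a few lines.
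\end{abstract}

\maketitle

\section{Nielsen and Reidemeister numbers}\label{sec:nielsen}

The purpose of this note is to give a simpler proof of the main theorem of Dekimpe, Tertooy and Vargas \cite{DTV20}, which appears below as Theorem~\ref{thm:main}. The new ingredient is the polynomial \eqref{eq:p} in Section~\ref{sec:spectrum}. The first three sections contain the standard passage from fixed points to integer matrices. No result of \cite{DTV20} is assumed. We begin with the facts from fixed point theory that are needed; they can be found in \cite[Chapter~I]{Jia83}.

\medskip

Let $X$ be a closed connected manifold with universal covering $\pi:\tilde X\to X$, and let $f:X\to X$ be continuous. The sets $\pi(\Fix(\tilde f))$, where $\tilde f$ runs over the lifts of $f$, are the \emph{fixed point classes} of $f$. Any two of them are equal or disjoint, and their union is $\Fix(f)$. Each class has an integer index, which is $0$ for an empty class. If $f$ is smooth and a class consists of one point $x$ with $\det(I-df_x)\neq 0$, then its index is the sign of this determinant.

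The \emph{Nielsen number} $N(f)$ counts the classes of non-zero index. It is a homotopy invariant, and so
\begin{equation}\label{eq:nielsen}
\#\Fix(g)\geq N(f)\quad\text{for every $g$ homotopic to $f$.}
\end{equation}

\medskip

An automorphism $\varphi$ of a group $\Gamma$ defines an action $\mu\cdot\gamma=\mu\gamma\varphi(\mu)^{-1}$ of $\Gamma$ on itself. The orbits are the \emph{twisted conjugacy classes}, and their number is the \emph{Reidemeister number} $R(\varphi)$. The \emph{Reidemeister spectrum} $\Spec_R(\Gamma)=\{R(\varphi)\mid\varphi\in\Aut(\Gamma)\}$ is called \emph{full} if it contains $\infty$ and all positive integers.

\section{Nilmanifolds and their automorphisms}

A \emph{nilmanifold} is a quotient $M=\Gamma\backslash G$ of a connected, simply connected nilpotent Lie group $G$ by a lattice $\Gamma$, that is, a discrete cocompact subgroup. Its fundamental group is $\Gamma$. We use the following classical facts (\cite{Mal51}, \cite[Chapter~II]{Rag72}).
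\begin{itemize}
\item The exponential map of $G$ is a diffeomorphism, and $G$ has the same nilpotency class as $\Gamma$.
\item The image of $\Gamma$ in $G/[G,G]$ is a lattice. The group $\Gamma\cap[G,G]$ is a lattice in $[G,G]$ and contains $[\Gamma,\Gamma]$ with finite index.
\item Every $\varphi\in\Aut(\Gamma)$ extends uniquely to a Lie group automorphism of $G$, again written $\varphi$.
\end{itemize}
In particular, each $\varphi\in\Aut(\Gamma)$ gives a diffeomorphism
\[ h_\varphi:M\to M:\ \Gamma x\mapsto\Gamma\varphi(x). \]
The next lemma is known; see \cite[Remark~9.4]{FL15} for a more general statement.

\begin{lem}\label{lem:minimal}
If $\det(I-d\varphi)\neq 0$, then $N(h_\varphi)=\#\Fix(h_\varphi)$.
\end{lem}

\begin{proof}
The lifts of $h_\varphi$ are the maps $x\mapsto\gamma\varphi(x)$ with $\gamma\in\Gamma$. If such a lift fixes $x_0$, then
\[ \gamma\varphi(x_0\exp Y)=x_0\exp(d\varphi(Y)) \]
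for all $Y$ in the Lie algebra of $G$. In the global chart $Y\mapsto x_0\exp Y$, the lift is therefore the linear map $d\varphi$, whose only fixed point is $0$. Hence every non-empty fixed point class is a single point of index $\pm1$.
\end{proof}

\section{Free $2$-step nilpotent groups}

Let $F_r$ be the free group on $y_0,\dots,y_{r-1}$, with $r\geq2$. From here on, $M=\Gamma\backslash G$ is a nilmanifold with
\[ \Gamma=N_{r,2}=F_r/[F_r,[F_r,F_r]]. \]
We have $\Gamma/[\Gamma,\Gamma]=\ZZ^r$, and the commutator map identifies $\Lambda^2\ZZ^r$ with $[\Gamma,\Gamma]$ (see \cite[Chapter~5]{MKS76}). So an automorphism $\varphi$ that induces $A\in\GL_r(\ZZ)$ on $\ZZ^r$ acts on $[\Gamma,\Gamma]$ by $\Lambda^2A$.

Since $\ZZ^r$ is torsion-free, $\Gamma\cap[G,G]=[\Gamma,\Gamma]$. Thus $G/[G,G]=\RR^r$ and $[G,G]=\Lambda^2\RR^r$, and $\varphi$ acts on these spaces by $A$ and $\Lambda^2A$. The subgroup $[G,G]$ is central, so its action on $M$ makes $M$ a principal bundle with
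\[ \text{base } T=\RR^r/\ZZ^r \quad\text{and}\quad \text{group } S=\Lambda^2\RR^r/\Lambda^2\ZZ^r. \]
Counting fixed points fibre by fibre is the usual method on nilmanifolds \cite{Ano85,FH86}. We need only its easiest case.

\begin{prop}\label{prop:count}
Let $\varphi\in\Aut(\Gamma)$ induce $A$ on $\ZZ^r$, and suppose that
\[ \det(I-A)=n\geq1 \quad\text{and}\quad \det(I-\Lambda^2A)=\pm1. \]
Then $\#\Fix(h_\varphi)=N(h_\varphi)=R(\varphi)=n$.
\end{prop}

\begin{proof}
The map $h_\varphi$ covers the automorphism $A$ of $T$. The latter has $n$ fixed points, since these form the kernel of $I-A$ on $T$. If $m\in M$ lies over one of them, then $h_\varphi(m)=m\cdot s_0$ for some $s_0\in S$, and a point $m\cdot s$ of the same fibre is fixed exactly when $(I-\Lambda^2A)s=s_0$. As $I-\Lambda^2A$ is an automorphism of $S$, there is exactly one such $s$. So $\#\Fix(h_\varphi)=n$. Moreover $\det(I-d\varphi)=\det(I-A)\det(I-\Lambda^2A)\neq0$, and Lemma~\ref{lem:minimal} gives $N(h_\varphi)=n$.

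Finally, $z\mapsto z\varphi(z)^{-1}$ maps the central subgroup $[\Gamma,\Gamma]$ onto itself, so each twisted conjugacy class is a union of cosets of $[\Gamma,\Gamma]$. Hence $R(\varphi)=R(A)=[\ZZ^r:(I-A)\ZZ^r]=n$.
\end{proof}

As in \cite{DTV20}, we obtain automorphisms from polynomials. Given an integer polynomial $p(x)=x^r+c_{r-1}x^{r-1}+\dots+c_1x+1$, put
\begin{equation}\label{eq:phi}
y_i\mapsto y_{i+1}\quad(0\leq i\leq r-2),\qquad
y_{r-1}\mapsto y_0^{-1}y_1^{-c_1}\cdots y_{r-1}^{-c_{r-1}}.
\end{equation}
The images form a basis of $F_r$, so \eqref{eq:phi} induces an automorphism of $\Gamma$. Its matrix $A$ on $\ZZ^r$ is the companion matrix of $p$. In particular, $A$ has characteristic polynomial $p$, and $\det(I-A)=p(1)$.

\section{The Reidemeister spectrum of $N_{r,2}$ for $r\geq4$}\label{sec:spectrum}

The spectra of $N_{2,2}$ and $N_{3,2}$ were determined by Roman'kov \cite{Rom11}, and neither is full. For $r\geq4$, the only earlier proof of fullness that we know is the one in \cite[Section~4]{DTV20}. It evaluates the product of the numbers $1-\lambda_i\lambda_j$ over pairs of complex roots, for two different families of polynomials. For even $r$ the family is due to M.~Mijle, and a separate limit argument is needed when $-1$ is a root. For odd $r$ the computation passes through sixth roots of unity, and its outcome depends on $(r-1)/2$ modulo~$6$.

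We use one family, and we show only that no prime divides $\det(I-\Lambda^2A)$. The comparison of $p$ with its reciprocal polynomial already occurs in \cite{DTV20}. The test by common quadratic factors modulo primes is used by Endo, Iwaki and Pajitnov \cite[Sections~2.3 and~3.2]{EIP25} in their work on Cappell--Shaneson matrices; the part of it that we need is proved below. Our contribution is a polynomial that passes this test at once, for every degree $r\geq 4$ and every value of $p(1)$.

\medskip

Fix $r\geq4$ and $n\geq1$. Write $a=n-1$ and define
\begin{equation}\label{eq:p}
w(x)=x^{r-2}+ax^{r-3}-ax-1,\qquad p(x)=(x^2-1)\,w(x)+x(1+ax).
\end{equation}
Because $r\geq4$, the polynomial $w$ is monic of degree $r-2$ with $w(0)=-1$. Hence $p$ is monic of degree $r$, with $p(0)=1$ and $p(1)=n$.

Let $p^*(x)=x^rp(1/x)$. Since $x^{r-2}w(1/x)=-w(x)$, the summand $(x^2-1)w(x)$ has the same value in $p$ and in $p^*$. Therefore
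\begin{equation}\label{eq:key}
p^*(x)-p(x)=(x^{r-1}+ax^{r-2})-(x+ax^2)=x\,w(x).
\end{equation}

\begin{lem}\label{lem:key}
The companion matrix $A$ of $p$ satisfies $\det(I-\Lambda^2A)=\pm1$.
\end{lem}

\begin{proof}
Suppose that a prime $\ell$ divides this integer, and work over an algebraic closure of $\FF_\ell$. Let $\lambda_1,\dots,\lambda_r$ be the roots of $p$, listed with multiplicity. Putting $A$ in triangular form shows that the eigenvalues of $\Lambda^2A$ are the products $\lambda_i\lambda_j$ with $i<j$. One of these must equal $1$, so $p$ has a factor
\[ q(x)=(x-\lambda_i)(x-\lambda_j)=x^2-tx+1. \]
As $x^2q(1/x)=q(x)$, this factor also divides $p^*$. Since $q$ is coprime to $x$, it divides $w$ by \eqref{eq:key}, and then it divides $1+ax$ by \eqref{eq:p}. But a quadratic polynomial cannot divide a non-zero polynomial of degree at most~$1$.
\end{proof}

The argument allows $\ell=2$ and $\lambda_i=\lambda_j=\pm1$, so no special cases arise. We can now deduce both the algebraic and the topological result of \cite{DTV20}.

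\begin{prop}\label{prop:full}
For every $r\geq4$, the group $N_{r,2}$ has full Reidemeister spectrum.
\end{prop}

\begin{proof}
For $n\geq1$, let $\varphi_n$ be the automorphism \eqref{eq:phi} of the polynomial \eqref{eq:p}. By $p(1)=n$ and Lemma~\ref{lem:key}, it satisfies the hypotheses of Proposition~\ref{prop:count}, so $R(\varphi_n)=n$. The identity has Reidemeister number $\infty$, because $N_{r,2}$ maps onto $\ZZ^r$.
\end{proof}

\begin{thm}[Dekimpe--Tertooy--Vargas]\label{thm:main}
Let $r\geq4$ and $n\geq0$ be integers, and let $M$ be a nilmanifold with $\pi_1(M)\cong N_{r,2}$. Then there is a diffeomorphism $h_n:M\to M$ with $\#\Fix(h_n)=n$ such that $\#\Fix(f)\geq n$ for every continuous $f:M\to M$ homotopic to $h_n$.
\end{thm}

\begin{proof}
For $n\geq1$, take $h_n=h_{\varphi_n}$ with $\varphi_n$ as above. Proposition~\ref{prop:count} gives $\#\Fix(h_n)=N(h_n)=n$, and \eqref{eq:nielsen} gives the lower bound. For $n=0$, take $h_0$ to be translation by a non-trivial element of $S$, as is done in \cite{DTV20}. It has no fixed points because $S$ acts freely, and the lower bound is trivial.
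\end{proof}

\begin{rem}
The polynomial \eqref{eq:p} comes from running the Euclidean algorithm backwards. We want the pair $(p^*,p)$ to reduce, up to factors $x$, first to some $w$ and then to a linear polynomial with value $n$ at $1$. So we prescribe the last remainder $1+ax$ and the quotient $x^2-1$, and \eqref{eq:key} then dictates $w$. The bound $r\geq4$ keeps the parameter $a$ out of the leading and constant coefficients of $w$.
\end{rem}

\end{document}
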